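# Top-down updates in AVL trees, by counting heights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jugé proved in 2024 that AVL trees can be updated top-down, with a fixed look-ahead, using an amortised constant number of writes per update. We give a short proof of this theorem. When textbook rebalancing changes the height of a tree, it changes the number of high nodes by exactly one. This observation replaces the original case analysis and lets one procedure handle both insertion and deletion.

## 1 Introduction

AVL trees [1] are binary search trees in which the heights of any two siblings differ by at most one. With $n$ keys, their height is at most about $1.44\log_2 n$, against $2\log_2 n$ for red-black trees [3] and weak AVL trees [4]. Their classical update algorithms, however, have two drawbacks that these other families avoid:

- **S₁.** They write too much. Sequences of insertions only [8] or deletions only [11] are cheap, but $m$ mixed updates of an initially empty tree can take $\Theta(m\log m)$ rotations [2].
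- **S₂.** They work bottom-up. Haeupler, Sen and Tarjan [4] believed that no top-down algorithm with a fixed look-ahead existed. Such algorithms were known for stratified trees [7, 9], but that framework maintains a subclass of a balanced family, not arbitrary members of it.

Jugé [5, 6] removed both drawbacks. We reprove his result in the following form.

**Theorem.** *There is a top-down algorithm with a fixed look-ahead that inserts a key into, or deletes a key from, any $n$-node AVL tree in time $O(\log n)$, and leaves an AVL tree. Starting from any AVL tree with $n_0$ nodes, $m$ updates perform $O(n_0+m)$ writes. In particular, they perform $O(m)$ writes when the initial tree is empty.*

The model is that of [5]. A node stores its key, its child pointers and its balance, and a *write* changes one of these fields. A *top-down algorithm with a fixed look-ahead* has a current node that only moves downward, and it accesses only nodes within a constant distance of that node. A deletion may also remember the node holding the key to be deleted, in order to overwrite that key at the end.

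We call a tree *full* if it has many high nodes and *thin* if it has few. A local rebuilding makes a full tree taller, or a thin tree shorter. Our main lemma says that, when textbook rebalancing changes the height of a tree, exactly one of two things holds: the shorter version is full, or the taller version is thin. Hence each change of height can be either undone afterwards or made in advance, which is what a top-down algorithm needs.

Several ingredients are borrowed. Descending from one safe node to the next, and forcing a rebalancing after a long run of unsafe nodes, is the scheme of [10] and [4], also used in [5]. From [5] we take full nodes (called 3-full there), the operation that makes them taller, and the idea of counting full nodes and $\{1,2\}$-nodes. Our contributions are the counting lemma, the notion of a thin tree and the single operation that makes thin trees shorter. Table 1 shows what they save.

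| | Jugé [5] | This article |
|---|---|---|
| Operations beyond the textbook ones | 14 ($\mathsf{CR}_1$–$\mathsf{CR}_8$, $\mathsf{FE}$, $\mathsf{NS}_3$–$\mathsf{NS}_7$) | 2 |
| Safety for deletion | 7 cases and 3 mirror images | one count, or the textbook test |
| Insertion and deletion | separate algorithms | one algorithm |
| Amortisation | two coupled inequalities | one potential |
| Length $d$ of an unsafe run (not optimised) | 58 | 123 |

*Table 1. The two proofs. Comparisons refer to the preprint [5]; we have not examined the full text of the proceedings version [6].*

Section 2 recalls the textbook algorithm, Section 3 studies full and thin trees, and Section 4 presents and analyses the top-down algorithm. No result of [5, 6] is assumed.

## 2 State-of-the-art

### 2.1 Preliminaries

We identify a node with the sub-tree rooted at it. The height of a tree $T$ is $h(T)$, and the empty tree has height $-1$. A node of an AVL tree is a *$\{1,1\}$-node* if its children have equal heights, and a *$\{1,2\}$-node* otherwise. Heights need not be stored, because height differences between nearby nodes can be read from the balances.

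We write $\langle A,B\rangle$ for a tree with left child $A$ and right child $B$. All our restructurings relink existing nodes and preserve their in-order, so a formula in this notation determines the result. Each pair of brackets in the formula stands for one relinked node.

### 2.2 Tree cuts

Let $N_\ell(T)$ be the number of nodes of height at least $\ell$ in an AVL tree $T$. When $0\le\ell\le h(T)$, removing these nodes leaves a left-to-right list of $N_\ell(T)+1$ possibly empty sub-trees, the *cut below level $\ell$*. We need two facts.

**(C1)** *Each tree of this cut has height $\ell-1$ or $\ell-2$, and one of the first two has height $\ell-1$.*

Indeed, each has height below $\ell$ and a parent of height at least $\ell$. If the first has height $\ell-2$, its parent has height $\ell$. Its sibling then has height $\ell-1$ and is the second tree of the cut.

**(C2)** *If $h=h(T)\ge4$, then $N_{h-4}(T)\ge12$.*

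Indeed, one child has height $h-1$ and the other at least $h-2$. By induction, $N_{h-j}(T)\ge a_j$ for $0\le j\le h$, where $a_0=1$, $a_1=2$ and $a_j=1+a_{j-1}+a_{j-2}$. This sequence begins $1,2,4,7,12$.

### 2.3 Textbook bottom-up algorithm

Let $A$ and $B$ be AVL trees whose heights differ by at most 2. The textbook algorithm combines them, with one separating node, into an AVL tree $A\bowtie B$. If their heights differ by at most 1, this is $\langle A,B\rangle$. Otherwise, up to a mirror symmetry, $h(B)=b$ and $A=\langle C,D\rangle$ has height $b+2$, and one of three rotations applies. In the third, $D=\langle E,F\rangle$.

| | $h(C),\,h(D)$ | $A\bowtie B$ | Old heights of the nodes taken from $A$ | Heights of the relinked nodes |
|---|---|---|---|---|
| $\mathsf R_1$ | $b+1,\ b+1$ | $\langle C,\langle D,B\rangle\rangle$ | $b+2$ | $b+3,\ b+2$ |
| $\mathsf R_2$ | $b+1,\ b$ | $\langle C,\langle D,B\rangle\rangle$ | $b+2$ | $b+2,\ b+1$ |
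| $\mathsf R_3$ | $b,\ b+1$ | $\langle\langle C,E\rangle,\langle F,B\rangle\rangle$ | $b+2,\ b+1$ | $b+2,\ b+1,\ b+1$ |

*Table 2. The textbook rotations.*

Throughout, $\varepsilon=+1$ for an insertion and $\varepsilon=-1$ for a deletion. Suppose that a sub-tree $Q$ is replaced by an AVL tree $Q'$ of height $h(Q)+\varepsilon$. Up to symmetry, its parent is $P=\langle Z,Q\rangle$. The *step* at $P$ replaces $P$ by $P'=Z\bowtie Q'$. As in [5], the step is *terminal* if $h(P')=h(P)$, and *transient* otherwise. With $r=h(P)$, Table 3 lists all the possibilities.

| $h(Z),\,h(Q)$ | $\varepsilon=+1$ | $\varepsilon=-1$ |
|---|---|---|
| $r-1,\ r-1$ | transient (*promotion*) | terminal |
| $r-2,\ r-1$ | rotation with $A=Q'$, $b=r-2$; transient for $\mathsf R_1$ only | transient (*demotion*) |
| $r-1,\ r-2$ | terminal | rotation with $A=Z$, $b=r-3$; transient for $\mathsf R_2$ and $\mathsf R_3$ only |

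*Table 3. The textbook steps.*

After a transient step, $h(P')=h(P)+\varepsilon$, and the change *propagates*: the next step takes place at the parent of $P$. The tables also show the following.

**(T1)** *If $\varepsilon=+1$ and $P$ is a $\{1,1\}$-node, the step is a promotion. It leaves $Q'$ intact, and $P'$ is a $\{1,2\}$-node.*

**(T2)** *If $\varepsilon=-1$, the step leaves $Q'$ intact, and whether it is terminal does not depend on $Q'$. It is terminal if $P$ is a $\{1,1\}$-node. If it is transient, $P'$ is a $\{1,1\}$-node.*

## 3 Full trees and thin trees

### 3.1 Raising and lowering

An AVL tree $T$ of height $h$ is

- *full* if $h\ge3$ and $N_{h-3}(T)\ge15$;
- *thin* if $h\ge4$ and $N_{h-4}(T)\le15$.

A node of height at least $h-3$ has depth at most 3, and there are only 15 such positions. Hence $T$ is full exactly when it has eight nodes at depth 3, all of height $h-3$. In particular, a full node is a $\{1,1\}$-node, and a $\{1,1\}$-node with two full children is full.

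**Lemma 1.** *Let $T$ be an AVL tree of height $h$.*

1. *If $T$ is full, it can be **raised** to an AVL tree of height $h+1$ by relinking 7 nodes, all of height at least $h-2$.*
2. *If $T$ is thin, it can be **lowered** to an AVL tree of height $h-1$ by relinking at most 15 nodes, all of height at least $h-5$.*

*Proof.* 1. This is operation $\mathsf{CR}_1$ of [5]. The eight sub-trees $T_1,\dots,T_8$ at depth 3 have height $h-3$, so

$$\Big\langle\ \big\langle\langle T_1,T_2\rangle,\langle\langle T_3,T_4\rangle,T_5\rangle\big\rangle,\ \big\langle T_6,\langle T_7,T_8\rangle\big\rangle\ \Big\rangle$$

is an AVL tree of height $h+1$.

2. Let $s=h-5$. By (C1) and (C2), the cut below level $h-4$ has between 13 and 16 trees, each of height $s$ or $s-1$. Split it into four consecutive groups, the first of size 4 and the others of size 3 or 4. Assemble each group as

$$\langle\langle T_1,T_2\rangle,\langle T_3,T_4\rangle\rangle\qquad\text{or}\qquad\langle T_1,T_2\rangle\bowtie T_3 .$$

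The first formula gives an AVL tree of height $2+\max_i h(T_i)$. In the second, $\langle T_1,T_2\rangle$ has height $s$ or $s+1$, and a rotation can occur only with $b=s-1$. Thus every group becomes an AVL tree of height $s+1$ or $s+2$. By (C1), the first group reaches $s+2$. Applying the first formula to these four trees gives an AVL tree of height $s+4=h-1$.

If $t$ groups have size 3, there are $15-t$ nodes above the cut. Each such group relinks at most one further node: the root of its tree $T_2$, of height $s$, in case $\mathsf R_3$. ∎

### 3.2 Counting high nodes

**Lemma 2.** *Let $Y$ be a sub-tree of an AVL tree $X$, with $h(X)\ge h(Y)+5$. Replace $Y$ by an AVL tree $Y'$ of height $h(Y)+\varepsilon$. Suppose that all steps up to and including the step at $X$ are transient, and turn $X$ into $X'$. Then the taller of $X$ and $X'$ is thin if and only if the shorter is not full.*

*Proof.* For each $P$ on the path from $Y$ to $X$, let $P'$ be its replacement and let $H(P)=\max\{h(P),h(P')\}$. Put

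$$\ell=H(X)-4,\qquad \delta(P)=N_\ell(P')-N_\ell(P).$$

The function $H$ increases along the path, and $0\le H(Y)<\ell$. In particular, $\delta(Y)=0$.

Consider the step from $P=\langle Z,Q\rangle$ to $P'=Z\bowtie Q'$. Counted with multiplicity, the node heights of $P$ are those of $Z$ and $Q$, plus one extra value $r=h(P)$. By Tables 2 and 3, the node heights of $P'$ are those of $Z$ and $Q'$, plus one extra value

$$r'=\begin{cases}r+1&\text{for a promotion or }\mathsf R_1,\\ r-1&\text{for a demotion},\\ r-2&\text{for }\mathsf R_2\text{ or }\mathsf R_3.\end{cases}$$

Thus $(r,r')=(H(Q),H(P))$ if $\varepsilon=+1$, and $(r,r')=(H(P),H(Q))$ if $\varepsilon=-1$. It follows that $\delta(P)-\delta(Q)$ equals $\varepsilon$ when $H(Q)<\ell\le H(P)$, and $0$ otherwise. Exactly one step on the path meets this condition, so $\delta(X)=\varepsilon$. In other words,

$$N_\ell(\text{taller tree})=N_\ell(\text{shorter tree})+1 .$$

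The taller tree has height $\ell+4$, so it is thin exactly when its count is at most 15. The shorter tree has height $\ell+3$, so it fails to be full exactly when its count is at most 14. ∎

## 4 Efficient top-down updates

### 4.1 Overview and complexity analysis

The algorithm keeps a current sub-tree, the *anchor*, that can absorb a change of height coming from below. It moves the anchor down without writing whenever it finds another such sub-tree within the next $d=123$ levels. When it finds none, it creates one by a *batch* of operations. Near the bottom of the tree, a *final phase* adds or removes the key.

Give each node a *charge*: 3 if it is full, 2 if it is a $\{1,2\}$-node, and 0 otherwise. Let $\Phi(T)$ be the total charge of $T$. We shall prove three statements.

1. An update runs top-down with a fixed look-ahead, in time $O(\log n)$, and leaves an AVL tree. It writes only in its batches and its final phase, each of which performs $O(1)$ writes.
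2. Each batch decreases $\Phi$ by at least 1.
3. Each final phase increases $\Phi$ by at most a constant $K$.

They imply the theorem. Indeed, $\Phi$ is initially at most $3n_0$ and is never negative. Hence $m$ updates contain at most $3n_0+Km$ batches, and perform $O(n_0+m)$ writes. We prove statement 1 in Section 4.2, and statements 2 and 3 in Section 4.3.

### 4.2 Insertion and deletion

Let $k$ be the key to insert or delete. The *branch* starts at the root, turns left at keys $\ge k$ and right at keys $<k$. It ends at the empty sub-tree that separates these two sets of keys, a position in the in-order that no restructuring changes. If $k$ is present, its node lies on the branch, and the last node of the branch holds $k$ or its predecessor.

The update itself replaces a sub-tree $Y$ at the end of the branch by a tree $Y'$:

- For an insertion, $Y$ is the final empty sub-tree and $Y'$ is a leaf holding $k$.
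- For a deletion, $Y$ is the last node of the branch. Its key is copied into the node holding $k$, and $Y'$ is the child of $Y$ that is off the branch.

In both cases $h(Y)\le1$ and $h(Y')=h(Y)+\varepsilon$.

**Safe sub-trees.** A sub-tree $X$ on the branch, of height at least 6, is *safe*

- for an insertion, if it is not full;
- for a deletion, if it is not thin, or if a shrinking of its child on the branch would cause a terminal step at $X$.

By (T2), this is well defined. It can be tested by reading a constant number of nodes at the top of $X$.

The anchor $X$ will always be safe or be the whole tree. Let $Y$ be a sub-tree of $X$ on the branch, and let $Y'$ be an AVL tree of height $h(Y)+\varepsilon$.

> $\mathsf{Replace}(Y,Y')$. Substitute $Y'$ for $Y$ and propagate the change, no further than the step at $X$. Let $X'$ be the resulting sub-tree. If $h(X')\ne h(X)$ and $X$ was not the whole tree, lower $X'$ (insertion) or raise it (deletion).

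If $X$ is safe and $h(X)\ge h(Y)+5$, the last instruction can always be carried out. Indeed, if the height has changed, all steps were transient, and Lemma 2 applies:

- In an insertion, $X$ is not full, so $X'$ is thin and can be lowered.
- In a deletion, the step at $X$ was not terminal, so $X$ is not thin. Then $X'$ is full and can be raised.

Hence $\mathsf{Replace}$ preserves the height of the anchor unless the anchor is the whole tree, and it always leaves an AVL tree.

**The algorithm.** Start with the whole tree as the anchor $X$. Repeat the following, where $X_0=X,X_1,X_2,\dots$ are the successive sub-trees on the branch.

> **A.** *(Final phase.)* If the branch reaches its empty sub-tree at or before $X_{d+6}$, perform the update itself by $\mathsf{Replace}(Y,Y')$, and stop. If $k$ is already present (insertion) or absent (deletion), just stop.
>
> **B.** Otherwise, if one of $X_1,\dots,X_d$ is safe, make it the anchor.
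>
> **C.** *(Batch.)* Otherwise, raise $X_d$ (insertion) or lower it (deletion), obtaining $X_d'$. Call $\mathsf{Replace}(X_d,X_d')$. The new anchor is the tree $X'_{d-1}$ produced by the step at $X_{d-1}$.

The anchor moves by walking down the current branch. So, by the final phase, the algorithm has met the node holding $k$, if there is one.

**Correctness.** We check this invariant: *the whole tree is an AVL tree, and the anchor is either the whole tree or a safe sub-tree on the branch.*

In case A, a safe anchor has height at least $6\ge h(Y)+5$, so the call to $\mathsf{Replace}$ is valid. In cases B and C, $X_{d+6}$ is non-empty, so $X_0,\dots,X_d$ all have height at least 6. Case B clearly preserves the invariant.

In case C, the trees $X_1,\dots,X_d$ are unsafe. Thus $X_d$ is full (insertion) or thin (deletion), and Lemma 1 provides $X_d'$. The call to $\mathsf{Replace}$ is valid because $h(X)\ge h(X_d)+d$. The steps at $X_{d-1},\dots,X_1$ are all transient: by (T1) in an insertion, and by the definition of safety in a deletion. By (T1) and (T2), those above $X_{d-1}$ leave $X'_{d-1}$ intact.

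The step at $X$, and the lowering or raising that may follow it, relink only nodes of height at least $h(X)-4$. On the other hand,

$$6\le h(X_d)\le h(X'_{d-1})\le h(X)-d+2 .$$

So $X'_{d-1}$ is still a sub-tree at the end of the batch. It lies on the branch because it has the same keys as $X_{d-1}$. In an insertion it is a $\{1,2\}$-node, hence not full. In a deletion it is a $\{1,1\}$-node, hence a step at it would be terminal. In both cases it is safe, and the invariant holds.

Each iteration takes constant time and accesses only nodes within distance $d+O(1)$ of the root of the anchor. Each iteration but the last moves the anchor down and decreases its height, and case B writes nothing. This proves statement 1.

### 4.3 Obtaining the bounds: statements 2 and 3

Define the *cost* of a step from $P=\langle Z,Q\rangle$ to $P'=Z\bowtie Q'$ as its own contribution to the change of $\Phi$, namely

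$$\big(\Phi(P')-\Phi(P)\big)-\big(\Phi(Q')-\Phi(Q)\big).$$

The charge of a node is at most 3 and depends only on its sub-tree. Counting relinked nodes, a step costs at most 9, a raising adds at most 21 to the charge of the raised tree, and a lowering adds at most 45.

Moreover, replacing a sub-tree by one of the same height adds at most 6 to the charges outside it. Indeed, no outside height changes, and fullness is decided by the heights at depth 3. So only the parent and the grandparent can be affected.

These crude bounds suffice, because almost every step of a batch has a negative cost.

**Lemma 3.** *Suppose that a change propagates from $Y$ and causes a transient step at $P$, where $h(P)\ge h(Y)+5$. If $P$ is full (insertion) or thin (deletion), this step costs at most $-1$.*

*Proof.* In an insertion, the step is a promotion. It turns a full node into a $\{1,2\}$-node, and costs $2-3=-1$.

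In a deletion, (T2) shows that $P$ is a $\{1,2\}$-node and $P'$ is a $\{1,1\}$-node. By Lemma 2, $P'$ is not full. Hence its root has charge 0, and at most one of its children is full. A demotion therefore costs $-2$.

For a rotation, we use the notation of Table 2. The roots of $P$ and $A$ were both $\{1,2\}$-nodes, with total charge 4. In case $\mathsf R_2$, and in case $\mathsf R_3$ when $D$ is a $\{1,1\}$-node, every relinked node becomes a $\{1,1\}$-node, so the cost is at most $3-4$. In case $\mathsf R_3$ when $D$ is a $\{1,2\}$-node, it is at most $(3+2)-6$. ∎

In a batch, Lemma 3 applies with $Y=X_d$ to the $d-5$ steps at $X_1,\dots,X_{d-5}$. The batch contains five other steps, at most one raising and at most one lowering. It preserves the height of $X$ unless $X$ is the whole tree. Altogether, $\Phi$ changes by at most

$$-(d-5)+5\cdot9+21+45+6=122-d=-1 .$$

This is statement 2.

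In a final phase, $Y'$ is empty or a leaf, so $\Phi(Y')=0$. There follow at most $d+6$ steps and at most one raising or lowering. Hence statement 3 holds with $K=9(d+6)+45+6$, which completes the proof of the theorem. ∎
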